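\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\AGL{\mathrm{AGL}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cX{\mathcal{X}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title{Derived length and short identities of finite solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the least composition length of a finite solvable group of derived length $d$. It is of order $9^{d/5}$, and of order $2^d$ for groups of odd order. We also construct a non-trivial identity of length $O((\log N)^{1.9})$ which holds in all solvable groups of order at most $N$. This improves the exponent $4.33\dots$ given by an argument of Thom. For groups of odd order we obtain the exponent $1.441$, which matches the known bound for nilpotent groups.
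\end{abstract}

\maketitle

\section{Introduction}

Let $F_2$ be the free group on $x,y$. A word $w\in F_2$, $w\ne 1$, is an {\it identity} of a group $G$ if $w(g,h)=1$ for all $g,h\in G$. A solvable group satisfies an identity obtained by iterating the commutator, and its derived length $d(G)$ counts the iterations that are needed. We study two questions about finite solvable groups. How many iterations can a group of a given size require? How short can a common identity of all these groups be?

For the first question the natural measure of size is the composition length $c(G)$, that is, the number of prime factors of $|G|$ counted with multiplicity. Following Glasby \cite{glasby2005}, denote by $c_S(d)$ the least composition length of a finite solvable group of derived length $d$, and by $c_O(d)$ the same minimum over solvable groups of odd order. For nilpotent groups the minimum is of order $2^d$, the lower bound being due to P.~Hall \cite{hall}. Glasby proved in \cite{glasby1989} that $d(G)=O(\log c(G))$ for all finite solvable groups, and computed $c_S(d)$ for $d\le 8$ in \cite{glasby2005}. The estimates in these papers place the exponential growth rate of $c_S(d)$ between $1.3$ and $9^{1/5}=1.55\dots$. To our knowledge, the growth rates of $c_S$ and of $c_O$ have remained undetermined.

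The second question arises in quantitative residual finiteness (Bou-Rabee \cite{bourabee2010,bourabee2011}, Kassabov and Matucci \cite{kassabovmatucci}). The words constructed by Elkasapy and Thom \cite{elkasapythom} and by Elkasapy \cite{elkasapy} give an identity of length $O((\log N)^{1.441})$ for all nilpotent groups of order at most $N$. For solvable groups Thom \cite{thom} obtained the bound $O((\log N)^{9/2})$, and his argument yields the exponent $4.33\dots$. See Bradford and Thom \cite{bradfordthom} for arbitrary finite groups, and Kozma and Thom \cite{kozmathom} for symmetric groups.

In both questions the earlier bounds treat the Fitting subgroup and the quotient by it one after the other, so that the two contributions are added. We show that only the larger one matters. The reason is that a group is controlled, up to a subgroup of class two, by its action on Abelian normal sections. Such a section can be cut into pieces so that its large irreducible factors are isolated after few cuts.

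Section \ref{sectionbasic} collects the results that we quote and the examples which show that our bounds for the derived length are sharp. In Section \ref{sectionsections} we study the action on Abelian sections and answer the first question.

\begin{maintheorem}[Theorem \ref{theoremderived} and Corollary \ref{corollarygrowth}]\label{mainA}
Every non-trivial finite solvable group satisfies $d(G)<5\log_9 c(G)+7.3$. For every $d\ge1$,
$$
8\cdot 9^{(d-12)/5}<c_S(d)\le \tfrac78\left(9^{\lceil d/5\rceil}-1\right),
\qquad
2^{d-6}<c_O(d)\le 3\cdot 2^{d-1}.
$$
Moreover, $c_S(d)/9^{d/5}$ has a positive finite limit along each residue class modulo $5$.
\end{maintheorem}

In Section \ref{sectionreduction} we reduce the second question to irreducible linear groups, which is enough to treat groups of odd order. In Section \ref{sectionprimitive} we bound the exponent and the derived length of a primitive solvable permutation group simultaneously. In Section \ref{sectionpermutation} we combine iterated powers with iterated commutators and complete the proof of

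\begin{maintheorem}[Corollary \ref{corollaryodd} and Theorem \ref{theoremidentities}]\label{mainB}
The solvable groups of order at most $N$ have a common identity of length $O((\log N)^{1.9})$. Those of odd order have a common identity of length $O((\log N)^{1.441})$.
\end{maintheorem}

Thus there is $c>0$ such that, for all large $n$, some non-trivial element of $F_2$ of length at most $n$ vanishes in every solvable quotient of order at most $\exp(cn^{10/19})$. Theorem \ref{mainB} does not determine the optimal exponent. The lower bound that we give is of order $\log N$ (Example \ref{examplecongruence}).

\section{Basic facts and examples}\label{sectionbasic}

We write $G^{(i)}$ for the derived series, $\gamma_i(G)$ for the lower central series, and $e(G)$ for the exponent of $G$. For a class of groups $\cC$, let $\ell(\cC)$ be the least length of a common identity of the groups in $\cC$. Identities are inherited by subgroups, quotients and direct products. The following lemma is standard (compare \cite{kassabovmatucci,kozmathom,thom}).

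\begin{lemma}\label{lemmacombine}
i) The extensions of groups in $\cC$ by groups in $\cD$ have a common identity of length at most $3\ell(\cC)\ell(\cD)$.

ii) $\ell(\cC_1\cup\dots\cup\cC_r)\le 12r^2\max_i\ell(\cC_i)$.
\end{lemma}

\begin{proof}
The centralizer of a non-trivial $u\in F_2$ is cyclic and malnormal. Hence for every non-trivial $v$ there is $z\in\{1,x,y\}$ such that $u$ and $v^z=z^{-1}vz$ do not commute. These two elements then generate a free subgroup of rank two.

i) Let $u$ be an identity of the quotient and $v$ an identity of the normal subgroup. Choose $z$ so that $u$ and $u^z$ do not commute. Then $v(u,u^z)$ is non-trivial, it is an identity of the extension, and its length is at most $|v|(|u|+2)$.

ii) If $u,v$ are non-trivial of length at most $L$, then a suitable commutator $[u,v^z]$ is non-trivial, has length at most $4L+4$, and vanishes whenever $u$ or $v$ does. So we can halve the number of words, rounding up, while multiplying $L+2$ by at most $4$. After $\lceil\log_2r\rceil$ steps we have one word, of length at most $4r^2(L+2)\le 12r^2L$.
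\end{proof}

\subsection{Known results}

Let $\beta(d)$ and $\nu(k)$ be the least lengths of non-trivial elements of $F_2^{(d)}$ and of $\gamma_k(F_2)$ respectively. Iterating $(u,v)\mapsto([u,v],[u,v^{-1}])$ shows that $\beta(d)\le4^d$.

\begin{theorem}\label{theoremwords}
i) {\rm (Elkasapy and Thom \cite{elkasapythom})} $\limsup\beta(d)^{1/d}\le(3+\sqrt{17})/2$. In particular, $\beta(d)=O(3.57^d)$.

ii) {\rm (Elkasapy \cite{elkasapy})} $\nu(k)=O(k^{\alpha})$, where $\alpha=\log_\varphi2=1.4404\dots$ and $\varphi$ is the golden ratio.
\end{theorem}

For the first two parts of the next theorem see also \cite[Theorem 3.9]{manzwolf}.

\begin{theorem}\label{theoremlinear}
i) {\rm (Dixon \cite{dixon})} A solvable permutation group of degree $D$ has derived length at most $5\log_9D$.

ii) {\rm (Newman \cite{newman})} A completely reducible solvable linear group of degree $k$ has derived length at most $8+5\log_9(k/8)$.

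iii) {\rm (P\'alfy \cite{palfy})} If the group in ii) is finite of odd order, then its derived length is at most $2+2\log_7k$.
\end{theorem}

An irreducible linear group is {\it primitive} if it preserves no decomposition of the space into a direct sum of two or more non-zero subspaces.

\begin{theorem}[Suprunenko \cite{suprunenko}; see also \cite{seress}]\label{theoremsuprunenko}
Let $q$ be a prime and let $H$ be a primitive maximal solvable subgroup of $\GL_k(q)$. There are a factorization $k=af$ and normal subgroups $A\le F\le C$ of $H$ with the following properties, where $Q=q^a$.
\begin{enumerate}
\item $A$ is cyclic of order $Q-1$, and $H/C$ is cyclic of order dividing $a$.
\item Every prime divisor of $f$ divides $Q-1$.
\item $F/A$ is Abelian of order $f^2$, with elementary Abelian Sylow subgroups, and $C/F$ acts on it faithfully and completely reducibly.
\end{enumerate}
\end{theorem}

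\subsection{Examples}

Iterated wreath products of $\AGL_2(3)$ are the extremal groups in \cite{dixon,newman}, and they give the known upper bound for $c_S(d)$. We need this construction with an arbitrary bottom group.

\begin{example}\label{examplewreath}
Let $G$ be a finite solvable group, let $H=\AGL_2(3)$ act on the nine points of the affine plane, and put $\Gamma=G^9\rtimes H$. Then $c(\Gamma)=9c(G)+7$ and $d(\Gamma)=d(G)+5$.
\end{example}

\begin{proof}
The first claim holds since $|H|=2^43^3$. Let $T$ be the group of translations. The groups $H',H'',H^{(3)},H^{(4)}$ are $T\rtimes\SL_2(3)$, $T\rtimes Q_8$, $T\rtimes\{\pm1\}$ and $T$. Hence $d(H)=5$ and $\Gamma^{(5)}\le G^9$. It suffices to show that $\Gamma^{(5)}$ projects onto a coordinate.

Identify the permutation module with $\Z[T]$, and put $I_0=\Z[T]$, $I_{j+1}=[I_j,H^{(j)}]$. For $g\in G$, the $H$-equivariant homomorphism $(n_t)_{t\in T}\mapsto(g^{n_t})_{t\in T}$ sends $I_j$ into $\Gamma^{(j)}$. As $H$ is transitive, it is enough to check that the image of $I_5$ in $\F_p[T]$ is non-zero for every prime $p$.

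The image of $I_1$ is the augmentation ideal $\Delta$. We have $[\Delta,H^{(j)}]=\Delta$ for $j\le3$. Indeed, $[\Delta,T]=\Delta^2$, which equals $\Delta$ if $p\ne3$, and if $p=3$ then $-1\in H^{(3)}$ acts as $-1$ on $\Delta/\Delta^2\cong T$. Therefore the image of $I_5$ is $[\Delta,T]=\Delta^2\ne0$.
\end{proof}

The next example is also well known.

\begin{example}\label{examplecongruence}
Let $\Gamma(k)$ be the kernel of $\SL_2(\Z/3^k\Z)\to\SL_2(\Z/3\Z)$, a group of order $3^{3(k-1)}$.

i) If $k=2^{d-1}+1$, then $\Gamma(k)$ has derived length $d$.

ii) $\Gamma(2n)$ has no identity of length at most $n$.
\end{example}

\begin{proof}
i) The Lie algebra $\mathfrak{sl}_2(\F_3)$ is perfect, so the commutator subgroup of the congruence subgroup of level $3^i$ is the congruence subgroup of level $3^{2i}$.

ii) The two elementary matrices with off-diagonal entry $3$ generate a free subgroup of $\SL_2(\Z)$. A non-trivial word of length at most $n$ in them has entries of absolute value at most $4^n$, so it remains non-trivial modulo $9^n$.
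\end{proof}

\section{Action on Abelian sections and derived length}\label{sectionsections}

An {\it Abelian normal section} of $G$ is an Abelian quotient $M/N$, where $N\le M$ are normal subgroups of $G$. The group $G$ acts on it by conjugation. The following observation is elementary, and we do not claim that it is new.

\begin{lemma}\label{lemmaclasstwo}
Let $G$ be solvable and let $K$ be the intersection of the centralizers of all Abelian normal sections of $G$. Then $\gamma_3(K)=1$.
\end{lemma}

\begin{proof}
The subgroup $K$ centralizes the factors of the derived series of $G$, so it is nilpotent. It is normal in $G$, so $K'/K''$ is an Abelian normal section. Therefore
$$
\gamma_3(K)=[K',K]\le K''\le\gamma_4(K).
$$
In a nilpotent group this forces $\gamma_3(K)=1$.
\end{proof}

If a solvable group $G$ acts on a finite Abelian group $W$, denote by $\delta(W)$ the derived length of $G/C_G(W)$. The binary tree in the next proof is that of the alphabetic code of Gilbert and Moore \cite{gilbertmoore}. For vector spaces, sharp bounds for $\delta(W)$ in terms of the dimension are due to Newman \cite{newman}.

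\begin{proposition}\label{propositiontree}
Let $W\ne0$, and let $W_1,\dots,W_s$ be the successive factors of a $G$-composition series of $W$. Put $n_i=c(W_i)$ and $n=c(W)$. Then
$$
\delta(W)<2+\max_i\left(\delta(W_i)+\log_2\frac{n}{n_i}\right).
$$
\end{proposition}

\begin{proof}
If $U_1$ is a submodule of a module $U$, the automorphisms of $U$ which are trivial on $U_1$ and on $U/U_1$ commute with each other. Hence
\begin{equation}\label{equationsplit}
\delta(U)\le1+\max\bigl(\delta(U_1),\delta(U/U_1)\bigr).
\end{equation}

Mark the points $t_i=(n_1+\dots+n_{i-1}+n_i/2)/n$ in $[0,1)$. A dyadic interval of level $j$ is an interval $[a2^{-j},(a+1)2^{-j})\subset[0,1)$ with $a\in\Z$. Let $J_i$ be the largest dyadic interval which contains $t_i$ and no other marked point, and let $j_i$ be its level. The distance from $t_i$ to any other marked point exceeds $n_i/(2n)$. If $j_i>0$, the dyadic interval of level $j_i-1$ containing $t_i$ contains a second marked point, so $2^{1-j_i}>n_i/(2n)$. In all cases
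\begin{equation}\label{equationlevel}
j_i<2+\log_2(n/n_i).
\end{equation}

For a dyadic interval $J$, the factors $W_i$ with $t_i\in J$ are consecutive, so they form a section $W_J$ of $W$. Suppose that $J$ has level $j$, and that it is one of the $J_i$ or contains at least two marked points. We claim that
$$
\delta(W_J)\le\max_{t_i\in J}\bigl(\delta(W_i)+j_i-j\bigr).
$$
This is clear for $J=J_i$. Otherwise each half of $J$ either contains no marked point or is again an interval of the kind considered, and the claim follows from (\ref{equationsplit}) by descending induction on $j$. Now take $J=[0,1)$ and apply (\ref{equationlevel}).
\end{proof}

\begin{theorem}\label{theoremderived}
Let $G$ be a non-trivial finite solvable group. Let $n$ be the largest integer such that $G$ has an Abelian normal section of order $p^n$ for some prime $p$. Then
$$
d(G)<12+5\log_9(n/8).
$$
If $|G|$ is odd, then $d(G)<6+\log_2n$.
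\end{theorem}

\begin{proof}
Let $W$ be a non-trivial Abelian normal section of prime power order. Its $G$-composition factors $W_i$ are irreducible modules of dimension $n_i\le n$ over a prime field. Since $\log_2t\le5\log_9t$ for $t\ge1$, Proposition \ref{propositiontree} and Theorem \ref{theoremlinear} ii) give
$$
\delta(W)<2+\max_i\bigl(8+5\log_9(n_i/8)+\log_2(n/n_i)\bigr)\le10+5\log_9(n/8).
$$
Every Abelian normal section is the direct sum of its primary components. So, with $K$ as in Lemma \ref{lemmaclasstwo}, the group $G/K$ embeds into the product of the groups $G/C_G(W)$ over the sections $W$ just considered. Since $d(K)\le2$, the first claim follows.

If $|G|$ is odd, then $\delta(W_i)\le2+\log_2n_i$ by Theorem \ref{theoremlinear} iii). Hence $\delta(W)<4+\log_2n$, and we conclude in the same way.
\end{proof}

Note that $n\le c(G)$ and that $12-5\log_98<7.3$.

\begin{corollary}\label{corollarygrowth}
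The functions $c_S$ and $c_O$ satisfy the inequalities of Theorem \ref{mainA}, and $c_S(d)/9^{d/5}$ has a positive finite limit along each residue class modulo $5$.
\end{corollary}

\begin{proof}
The lower bounds follow from Theorem \ref{theoremderived}, and the upper bound for $c_O$ follows from Example \ref{examplecongruence}. Example \ref{examplewreath} gives $c_S(d+5)\le9c_S(d)+7$. We have $c_S(0)=0$, and passing to quotients shows that $c_S$ is non-decreasing. This proves the upper bound for $c_S$.

The same recursion shows that $(c_S(d)+7/8)/9^{d/5}$ does not increase when $d$ is replaced by $d+5$. By the lower bound, it stays above a positive constant.
\end{proof}

\section{Reduction to irreducible groups. Groups of odd order}\label{sectionreduction}

\begin{proposition}\label{propositionreduction}
Let $\cX$ be a class of finite solvable groups closed under quotients, and let $\theta>\log_\varphi2$. Suppose that the groups in $\cX$ which are irreducible subgroups of $\GL_k(q)$, with $k\le n$ and $q$ an arbitrary prime, have a common identity of length $O(n^\theta)$. Then the groups in $\cX$ of order at most $N$ have a common identity of length $O((\log N)^\theta)$.
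\end{proposition}

\begin{proof}
For real $n\ge1$, let $I(n)\le Cn^\theta$ be the least length of an identity of the irreducible groups in the statement. Let $L(n)$ be the least length of an identity of all groups in $\cX$ which act faithfully on a finite Abelian group $W$ with $c(W)\le n$. It is finite by Proposition \ref{propositiontree} and Theorem \ref{theoremlinear} ii).

Fix an integer $r\ge2$, let $n\ge r$, and let $G\in\cX$ act faithfully on such a group $W$. Represent the successive factors $W_i$ of a $G$-composition series by adjacent intervals of lengths $c(W_i)$ inside $[0,n]$. Divide $[0,n]$ into $r$ equal segments. At most $r-1$ factors contain a division point in their interior. Each of the other factors lies in one segment, and those lying in the same segment are consecutive.

Therefore $W$ has a series of submodules with fewer than $2r$ factors, each of which is irreducible or has composition length at most $n/r$. The subgroup $U$ of $G$ acting trivially on all these factors satisfies $\gamma_{2r}(U)=1$. The quotient $G/U$ embeds into the product of the groups induced on the factors. By both parts of Lemma \ref{lemmacombine},
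$$
L(n)\le144\,\nu(2r)\max\bigl(I(n),L(n/r)\bigr).
$$
By Theorem \ref{theoremwords} ii) we can choose $r$ with $144\,\nu(2r)\le r^\theta$. Put $C'=\max(L(r),r^\theta C)$. Induction on $\lfloor\log_rn\rfloor$ gives $L(n)\le C'n^\theta$ for all $n\ge1$.

Now let $G\in\cX$ have order at most $N$, and let $K$ be as in Lemma \ref{lemmaclasstwo}. Every Abelian normal section of $G$ has composition length at most $\log_2N$. So $G/K$ satisfies a fixed identity of length $L(\log_2N)$, while $K$ satisfies $[[x,y],y]$. It remains to apply Lemma \ref{lemmacombine} i).
\end{proof}

\begin{corollary}\label{corollaryodd}
The solvable groups of odd order at most $N$ have a common identity of length $O((\log N)^{1.441})$.
\end{corollary}

\begin{proof}
By Theorems \ref{theoremlinear} iii) and \ref{theoremwords} i), the irreducible groups of odd order and degree at most $n$ have a common identity of length $O(3.57^{2\log_7n})=O(n^{1.31})$. Apply Proposition \ref{propositionreduction} with $\theta=1.441$.
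\end{proof}

\section{Primitive groups}\label{sectionprimitive}

Recall that a primitive solvable permutation group has degree $D=q^k$, with $q$ prime, and is of the form $\F_q^k\rtimes H$, with $H\le\GL_k(q)$ irreducible. Its exponent divides $q\,e(H)$.

\begin{definition}\label{definitionlayers}
Let $T$ be a transitive solvable permutation group. Choose a chain $T=T_0>T_1>\dots>T_s$ ending at a point stabilizer, in which each subgroup is maximal in the preceding one. The {\it layers} of $T$ are the primitive groups $P_i$ induced by $T_{i-1}$ on the cosets of $T_i$.
\end{definition}

The degree of $T$ is the product of the degrees of its layers. The normal cores $N_i$ of the $T_i$ in $T$ form a normal series from $T$ to $1$, and $N_{i-1}/N_i$ embeds into a direct power of $P_i$.

\begin{lemma}\label{lemmaexponent}
Let $q$ be a prime, let $H\le\GL_k(q)$ be irreducible and solvable, and put $D=q^k$. Then $q\,e(H)\le D^2$. If $k\ge2$ and $D\ne9$, then $q\,e(H)\le D^{1.8}$.
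\end{lemma}

\begin{proof}
We argue by induction on $D$. If $k=1$, then $q\,e(H)\le q(q-1)$. If $D=9$, then $q\,e(H)\le3\cdot24<81$. Assume from now on that $k\ge2$ and $D\ne9$. We may enlarge $H$ to a maximal solvable subgroup of $\GL_k(q)$.

Suppose first that $H$ is imprimitive. Then $H\le H_0^b\rtimes T$, where $T$ is transitive and solvable of degree $b\ge2$, and $H_0$ is irreducible and solvable on a space of order $D_0$, with $D=D_0^b$. We have $D_0\ge3$, since otherwise $H$ would permute a basis and fix the sum of its vectors. The layers of $T$ have degree at most $b<D$, so $e(T)\le b^2$ by induction. Using also the induction hypothesis for $H_0$ and the inequality $b^2\le3^{1.8b-2}$, we get
$$
q\,e(H)\le D_0^2b^2\le D_0^{1.8b}.
$$

Suppose now that $H$ is primitive, and use the notation of Theorem \ref{theoremsuprunenko}. If $f=1$, then $q\,e(H)\le qk(q^k-1)$. For $D=4$ and $D=8$ this number is $12$ and $42$ respectively, and $12^5<4^9$, $42^5<8^9$. In the remaining cases ($q=2$, $k\ge4$; $q=3$, $k\ge3$; $q\ge5$, $k\ge2$) we have $qk\le q^{0.8k}$, which suffices.

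Let $f\ge2$. Then $Q\ge3$ and $D=Q^f>f^2$. Write $F/A=\bigoplus U_i$, where $U_i$ is an irreducible $C$-module of prime exponent $r_i$, and let $H_i$ be the group induced by $C$ on $U_i$. By induction,
$$
e(C/A)\le\prod_i r_i\,e(H_i)\le\prod_i|U_i|^2=f^4.
$$
Since $qa\le Q$, it follows that $q\,e(H)\le Q(Q-1)f^4$. We compare this with $Q^{1.8f}$.

If $f=2$, then $Q$ is odd and $Q\ge5$. For $Q=5$ we have $320<5^{3.6}$, and for $Q\ge7$ we have $16<Q^{1.6}$. If $f=3$, then $Q\ge4$ and $81<4^{3.4}$. If $f\ge4$, then $f^4\le3^{1.8f-2}$. In each case $Q(Q-1)f^4\le Q^{1.8f}$.
\end{proof}

Groups of prime degree can have exponent close to $D^2$, but they are metabelian. The next statement uses this.

\begin{proposition}\label{propositionprimitive}
Let $P$ be a primitive solvable permutation group of degree $D$. Then

i) $e(P)\le D^2$;

ii) $d(P)=O(\log\log D)$ as $D\to\infty$;

iii) $e(P)^{11}\cdot3.57^{\,d(P)}\le D^{22.7}$.
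\end{proposition}

\begin{proof}
Part i) follows from Lemma \ref{lemmaexponent}. Part ii) follows from Theorem \ref{theoremlinear} ii), since the point stabilizer is irreducible of degree at most $\log_2D$.

To prove iii), suppose first that $D$ is not prime. Then $e(P)\le D^{1.8}$. For $D\ne9$ this is Lemma \ref{lemmaexponent}. For $D=9$ the exponent divides $24$, because the $2$-elements of $\AGL_2(3)$ have order at most $8$, and its $3$-elements, being unipotent in $\GL_3(3)$, have order at most $3$. By Theorem \ref{theoremlinear} i) we also have $3.57^{d(P)}\le D^{5\log_93.57}\le D^{2.9}$, and $11\cdot1.8+2.9=22.7$.

If $D$ is prime, then $d(P)\le2$ and $e(P)\le D(D-1)$. The left hand side of iii) is then at most $13D^{22}\exp(-11/D)$. The function $t^{-0.7}\exp(-11/t)$, $t>0$, attains its maximum at $t=110/7$, and this maximum is less than $0.073<1/13$.
\end{proof}

\section{Permutation groups and identities of solvable groups}\label{sectionpermutation}

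By Proposition \ref{propositionprimitive}, each transitive solvable group satisfies either a short iterated commutator or a short power. The power depends on the group, and there may be too many powers to combine by Lemma \ref{lemmacombine}. We reduce the number of words by using commutators for the layers of very large degree.

\begin{proposition}\label{propositiontransitive}
The transitive solvable permutation groups of degree at most $m$ have a common identity of length $O(m^{1.895})$.
\end{proposition}

\begin{proof}
Put $\lambda=22.7/12<1.892$, $J=10^4$ and $\varepsilon=1/J$. By Proposition \ref{propositionprimitive} ii) there is $B_0\ge2$ such that $4^{d(P)}\le D^\varepsilon$ for every primitive solvable group $P$ of degree $D>B_0$. Given $B_j$, put
$$
Z_j=\prod_{p\le B_j}\left(1-p^{-\varepsilon/2}\right)^{-1},
$$
the product being over primes, and choose $B_{j+1}>B_j$ with $B_{j+1}^\varepsilon\ge9Z_j$. The constants $B_0,\dots,B_J$ do not depend on $m$.

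A {\it pattern} consists of integers $0\le j<J$ and $t\ge0$ and positive integers $a_0,\dots,a_t$, $b_0,\dots,b_t$, $d_1,\dots,d_t$ such that
\begin{enumerate}
\item[(a)] $B_{j+1}^{\,t}\le m$;
\item[(b)] no $a_h$ has a prime divisor greater than $B_j$, and $\prod_ha_hb_h\le m^\lambda$;
\item[(c)] $\prod_hb_h\le m^{2\varepsilon}$;
\item[(d)] $\prod_h4^{d_h}\le m^\varepsilon$.
\end{enumerate}
A group {\it fits} this pattern if it has a normal series with $2t+1$ factors which, starting from the top, have exponent dividing $a_0b_0$, derived length at most $d_1$, exponent dividing $a_1b_1$, and so on. Condition (a) implies
\begin{equation}\label{equationt}
(9Z_j)^t\le m^\varepsilon.
\end{equation}

{\it Each pattern has a short identity.} Apply Lemma \ref{lemmacombine} i) $2t$ times, using the words $x^{a_hb_h}$ and the bound $\beta(d_h)\le4^{d_h}$. The groups which fit a given pattern have a common identity of length at most
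$$
9^t\prod_ha_hb_h\prod_h4^{d_h}\le m^{\lambda+2\varepsilon}.
$$

{\it There are few patterns.} Fix $j$ and $t$. Every admissible sequence $(a_h)$ satisfies $1\le(m^2/\prod a_h)^{\varepsilon/2}$. Summing the right hand side over all sequences without prime divisors greater than $B_j$, we see that there are at most $m^\varepsilon Z_j^{t+1}$ admissible ones. Summing $(m^{2\varepsilon}/\prod b_h)^2$ over all sequences of positive integers, we get at most $m^{4\varepsilon}2^{t+1}$ choices for $(b_h)$. Summing $m^\varepsilon/\prod4^{d_h}$, we get at most $m^\varepsilon$ choices for $(d_h)$. By (\ref{equationt}), the product of these three numbers is at most $2Z_jm^{7\varepsilon}$. Since $j<J$ and $t\le\log_2m$, the total number of patterns is $O(m^{8\varepsilon})$.

{\it Each group has small derived length or fits a pattern.} Let $T$ be transitive and solvable of degree at most $m$, with layers $P_1,\dots,P_s$ of degrees $D_1,\dots,D_s$. By Proposition \ref{propositionprimitive} iii),
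$$
\Bigl(\prod_ie(P_i)\Bigr)^{11}\cdot3.57^{\sum_id(P_i)}\le m^{12\lambda}.
$$
Hence $3.57^{d(T)}\le m^\lambda$ or $\prod_ie(P_i)\le m^\lambda$. By Theorem \ref{theoremwords} i), the groups satisfying the first inequality have a common identity of length $O(m^\lambda)$.

Suppose that the second inequality holds. The $J$ intervals $(B_j,B_{j+1}]$ are disjoint, so for some $j$ the product of those $D_i$ which lie in $(B_j,B_{j+1}]$ is at most $m^\varepsilon$. Call the layer $P_i$ small if $D_i\le B_j$, large if $D_i>B_{j+1}$, and intermediate otherwise. Let $t$ be the number of large layers, and let $d_1,\dots,d_t$ be their derived lengths, in order. They divide the remaining layers into $t+1$ consecutive runs, possibly empty. Let $a_h$ be the product of the exponents of the small layers in the $h$-th run, and let $b_h$ be the corresponding product for the intermediate layers.

These data form a pattern. Condition (a) holds since $\prod D_i\le m$. Condition (b) holds by our assumption and because $|P_i|$ divides $D_i!$. Condition (c) follows from the choice of $j$ and Proposition \ref{propositionprimitive} i), and (d) follows from the choice of $B_0$. The normal series described after Definition \ref{definitionlayers} shows that $T$ fits this pattern.

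We have covered all our groups by $O(m^{8\varepsilon})$ classes, each with an identity of length $O(m^{\lambda+2\varepsilon})$. Lemma \ref{lemmacombine} ii) gives a common identity of length $O(m^{\lambda+18\varepsilon})$, and $\lambda+18\varepsilon<1.895$.
\end{proof}

\begin{theorem}\label{theoremidentities}
The solvable groups of order at most $N$ have a common identity of length $O((\log N)^{1.9})$.
\end{theorem}

\begin{proof}
Let $H\le\GL_k(q)$ be irreducible and solvable, with $q$ prime and $k\le n$. Take a decomposition of the space preserved by $H$ with the largest possible number $b$ of summands. Then $H\le H_0^b\rtimes T$, where $T$ is transitive and solvable of degree $b\le n$, and $H_0$ is a primitive solvable linear group of degree at most $n$.

Apply Theorem \ref{theoremsuprunenko} to a maximal solvable group containing $H_0$. The irreducible constituents of $F/A$ have dimension at most $2\log_2n$. Therefore, by Theorem \ref{theoremlinear} ii),
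$$
d(H_0)\le3+d(C/F)=O(\log\log n).
$$
Since $\beta(d)\le4^d$, the groups $H_0^b$ have a common identity of length $(\log n)^{O(1)}$. By Proposition \ref{propositiontransitive} and Lemma \ref{lemmacombine} i), the groups $H$ have a common identity of length $O(n^{1.9})$. The theorem now follows from Proposition \ref{propositionreduction} with $\theta=1.9$.
\end{proof}

\subsection{Open questions}

\begin{question}
What are the five limits in Corollary \ref{corollarygrowth}? Does $c_O(d)/2^d$ converge?
\end{question}

The $k$-fold iterated wreath product of $S_4$ has degree $m=4^k$ and exponent $12^k=m^{1.79\dots}$.

\begin{question}
What is the length of the shortest identity of this group? Is the optimal exponent of $\log N$ for solvable groups of order at most $N$ larger than the one for nilpotent groups?
\end{question}

\end{document}
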